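\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiterXPP\pk[1]{\mathbb{P}}\{\}{}{#1}
\DeclarePairedDelimiterXPP\E[1]{\mathbb{E}}\{\}{}{#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof for the expected infimum and persistence]
{A short proof of the exact asymptotics of the expected infimum and
persistence probabilities of Brown--Resnick processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
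\maketitle

\begin{quote}
For a class of Gaussian processes $V$ with stationary increments, which contains
fractional Brownian motion with Hurst parameter $H>1/2$, D\c{e}bicki, Hashorva and
Novikov found the exact asymptotics of the expected infimum of
$e^{\sqrt2V(t)-\sigma^2(t)}$ over $[0,T]$ and of the associated persistence
probability. We give a short proof of their theorem under the same hypotheses.
An exponential tilt and the Khatri--\v{S}id\'ak inequality bound the error in both
formulas in terms of one functional of the unconditioned process $V$, and this
functional tends to zero almost surely. The bounds hold for every $T$, and for
fractional Brownian motion they give a rate of convergence.
\end{quote}

\medskip
{\it Key words}: Brown--Resnick process; expected infimum; persistence;
Khatri--\v{S}id\'ak inequality; fractional Brownian motion.

{\it MSC Subject Classification}: 60G15; 60G22; 60G70; 60E15.

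\section{Introduction}

Let $V(t),t\in\R$ be a centered Gaussian process which starts from $V(0)=0$, is
continuous and has stationary increments. Write $\sigma^2(t)=\Var(V(t))$ and
$\gamma(t)=\sigma^2(t)/2$, and put
\[
W(t)=\sqrt2V(t)-\sigma^2(t).
\]
The log-normal process $e^W$ generates a stationary max-stable process
\cite{KSH}, and its expected supremum leads to the Pickands constants. We are
concerned with the infimum, through
\[
\G(T)=\E*{\inf_{t\in[0,T]}e^{W(t)}},\qquad
p(T,C)=\pk*{\inf_{t\in[0,T]}W(t)>C},\qquad C<0.
\]
Constants of the first kind arise, for instance, for Gaussian storage processes
\cite{DK}.

Denote by $\Psi$ the standard normal survival function. Discarding all times except
$0$ and $T$ gives
\begin{equation}\label{eq:upper}
\G(T)\le 2\Psi\bigl(\sqrt{\gamma(T)}\bigr),\qquad p(T,C)\le\pk{W(T)>C}.
\end{equation}
For the fractional Brownian motion (fBM) $B_H$ both bounds are equalities if $H=1$,
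whereas for $H=1/2$ the first is too large by a factor of order $T$, see \cite{DHN}.
D\c{e}bicki, Hashorva and Novikov \cite[Thm.~2.8]{DHN} proved that both bounds are
asymptotically exact if
\[
\kappa(t,T)=\Cov\bigl(V(t),V(T)-V(t)\bigr)=\gamma(T)-\gamma(t)-\gamma(T-t)
\]
grows fast enough. This is the principal result of \cite{DHN} and the subject of
this note; the other theorems of that paper are not considered here. It is applied to
fBM with a power trend in \cite{HN}, and related results for high minima on a fixed
compact set can be found in \cite{CS,DHN2}.

The only proof we know is that of \cite{DHN}. It conditions on $V(T)$, which
produces a Gaussian bridge depending on $T$. The infimum of the bridge with drift
$\kappa$ is estimated on three types of intervals, with the help of the
Sudakov--Fernique and Borell--TIS inequalities. Separate arguments show that $\kappa$
diverges locally uniformly, that its negative part is negligible, and that the
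regression coefficient stays close to $[0,1]$. The conditioning is then integrated out.

Our observation is that the bridge need not be studied. After a change of measure, the
interior of $[0,T]$ is negligible on an event which is an intersection of symmetric
strips. By the inequality of Khatri \cite{Khatri} and \v{S}id\'ak \cite{Sidak},
holding $V(T)$ near zero can only make such an event more likely. It therefore
suffices to look at $V$ itself, one path at a time.

\medskip
{\bf The main contributions of the paper:}
\begin{enumerate}[(i)]
\item lower bounds complementing \eqref{eq:upper}, valid for all $V$ and $T$;
\item a short proof of \cite[Thm.~2.8]{DHN}, which uses no result of \cite{DHN};
\item a rate of convergence for the expected infimum when $V=B_H$, $H\in(1/2,1)$.
\end{enumerate}

Several ingredients are borrowed. The tilt that we use appears in the proof of the
logarithmic asymptotics in \cite[Thm.~2.6]{DHN}, and changes of measure are a standard
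source of non-crossing bounds, see e.g.\ \cite{HMS}. Reversing time to treat
$[T/2,T]$, and controlling $\kappa$ by averaging over a unit interval, are also ideas
of \cite{DHN}. We carry out the averaging by a known integration trick for Cauchy's
functional equation \cite{Shapiro}. The Khatri--\v{S}id\'ak inequality is a familiar
tool for small ball probabilities, see e.g.\ \cite{Li}.

\medskip
{\bf Organisation}: Section~\ref{sec:main} contains the statements.
In Section~\ref{sec:proofs} we recall three classical facts and give the proofs.

\section{Main Results}\label{sec:main}

We keep the assumptions on $V$ made in the Introduction. In particular $\sigma$ is
continuous and $\sigma(0)=0$. The first result says that $\kappa(\cdot,T)$ is linear
up to an error that does not depend on $T$.

\begin{lemma}\label{lem:linear}
For all $t\ge0$ and $T>0$
\[
|\kappa(t,T)-t\,\kappa(1,T)|\le \rho(t):=
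2\sigma(1)\int_0^t\sigma(s)\,ds+2\sigma(t)\int_0^1\sigma(s)\,ds .
\]
\end{lemma}

The error in \eqref{eq:upper} will be measured by
\[
D_T=\max_{t\in[0,T/2]}\bigl(\sqrt2|V(t)|-\kappa(t,T)\bigr),
\]
which is non-negative, as one sees by taking $t=0$.

\begin{proposition}\label{prop:bounds}
For all $T>0$, $C<0$ and $\delta\in(0,-C)$
\begin{align}
0&\le 1-\frac{\G(T)}{2\Psi(\sqrt{\gamma(T)})}\le 2\,\E*{1-e^{-D_T}},
\label{eq:boundG}\\
p(T,C)&\ge\pk{W(T)>C+\delta}
-4e^{-C}\,\Psi\bigl(\sqrt{\gamma(T)}\bigr)\,\pk{D_T>\delta}.
\label{eq:boundp}
\end{align}
\end{proposition}

The exact asymptotics thus follow whenever $\gamma(T)\to\infty$ and $D_T\to0$ in
probability. We shall check this under the hypotheses of \cite{DHN}.

\begin{theorem}[{\cite[Thm.~2.8]{DHN}}]\label{thm:main}
Assume that for some $M>1$ and $\epsilon>0$
\begin{equation}\label{eq:A1}
\kappa(t,T)\ge2(1+\epsilon)\sigma(t)\sqrt{\ln t}\qquad\text{whenever } M\le t\le T/2,
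\end{equation}
and that
\begin{equation}\label{eq:A2}
\lim_{T\to\infty}\kappa(1,T)=\infty .
\end{equation}
Then, for every $C<0$, as $T\to\infty$
\[
\G(T)\sim2\Psi\bigl(\sqrt{\gamma(T)}\bigr),\qquad p(T,C)\sim\pk{W(T)>C}.
\]
\end{theorem}

\begin{remark}
For $V=B_H$ with $H\in(1/2,1]$ the function $\kappa(\cdot,T)$ is concave on $[0,T]$,
so it lies above its chord over $[0,T/2]$:
\begin{equation}\label{eq:chord}
\kappa(t,T)\ge(1-2^{1-2H})\,T^{2H-1}t,\qquad t\in[0,T/2].
\end{equation}
This gives both \eqref{eq:A1} and \eqref{eq:A2}.
\end{remark}

\begin{corollary}\label{cor:rate}
If $V=B_H$ with $H\in(1/2,1)$, then there is $c_H<\infty$ such that
\[
0\le1-\frac{\G(T)}{2\Psi(T^H/\sqrt2)}\le c_H\,T^{-H(2H-1)/(1-H)},\qquad T>0 .
\]
\end{corollary}

\section{Further results and Proofs}\label{sec:proofs}

We use three classical facts; for the first two see \cite[Ch.~2]{Bog}.
\begin{enumerate}[(a)]
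\item \emph{Cameron--Martin formula.} If $\xi$ is centered and jointly Gaussian with
$V$, then for measurable $F\ge0$ on $C[0,T]$
\[
\E*{e^{\xi-\Var(\xi)/2}F(V)}=\E*{F\bigl(V+\Cov(V(\cdot),\xi)\bigr)}.
\]
\item \emph{Fernique's theorem.} There is $a>0$ with
$\E*{\exp(a\max_{t\in[0,1]}V^2(t))}<\infty$.
\item \emph{Khatri--\v{S}id\'ak inequality} \cite{Khatri,Sidak}. If
$(\xi,X_1,X_2,\dots)$ is a centered Gaussian sequence, $b_i\in\R$ and
$A=\{|X_i|\le b_i \text{ for all } i\}$, then
\[
\pk{A,\ |\xi|\le r}\ge\pk{A}\,\pk{|\xi|\le r},\qquad r>0.
\]
\end{enumerate}
Fact (c) is usually stated for finitely many $X_i$, and extends by a monotone limit.
In the finite case it holds because $\pk{A\mid\xi}$ is a non-increasing function of
$|\xi|$, by Anderson's theorem \cite{And}, and two such functions are non-negatively
correlated.

\medskip\noindent
{\bf Proof of Lemma \ref{lem:linear}:}
Put $k(t)=\kappa(t,T)$ and $\Delta(s,t)=k(s+t)-k(s)-k(t)$ for $s,t\ge0$. Expressing
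both sides through $\gamma$, we find
\[
\Delta(s,t)=-\Cov\bigl(V(s),V(s+t)-V(s)\bigr)-\Cov\bigl(V(s),V(T)-V(T-t)\bigr),
\]
so $|\Delta(s,t)|\le2\sigma(s)\sigma(t)$ by Cauchy--Schwarz. The claim now follows from
\[
k(t)-t\,k(1)=\int_0^t\Delta(s,1)\,ds-\int_0^1\Delta(s,t)\,ds .
\]
To check this identity let $K(t)=\int_0^tk(s)\,ds$. The two integrals are
$K(1+t)-K(1)-K(t)$ minus $t\,k(1)$ and minus $k(t)$, respectively. \hfill$\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{prop:bounds}:}
Let $I=\inf_{t\in[0,T]}W(t)$ and $J=\min(0,W(T))$, so that $I\le J$. We show that for
all $\delta>0$
\begin{equation}\label{eq:key}
\E*{e^J}=2\Psi\bigl(\sqrt{\gamma(T)}\bigr),\qquad
\E*{e^J;\,J-I>\delta}\le2\,\pk{D_T>\delta}\,\E*{e^J}.
\end{equation}

Put $\xi=V(T)/\sqrt2$, which has variance $\gamma(T)$, and note that
$e^J=e^{\xi-\gamma(T)}e^{-|W(T)|/2}$. Since
$\Cov(V(t),V(T))=\sigma^2(t)+\kappa(t,T)$, the shift in (a) turns $W$ into
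\[
Y(t)=\sqrt2V(t)+\kappa(t,T),\qquad\text{with } Y(T)=2\xi .
\]
Hence $\E{e^J}=e^{-\gamma(T)/2}\,\E{e^{-|\xi|}}=2\Psi(\sqrt{\gamma(T)})$, and
\begin{equation}\label{eq:tilt}
\E*{e^J;\,J-I>\delta}
=e^{-\gamma(T)/2}\,\E*{e^{-|\xi|};\ \inf_{t\in[0,T]}Y(t)<\min(0,Y(T))-\delta}.
\end{equation}

Let $A$ be the event that for all $t\in[0,T/2]$
\[
\sqrt2|V(t)|\le\kappa(t,T)+\delta\quad\text{and}\quad
\sqrt2|V(T)-V(T-t)|\le\kappa(t,T)+\delta .
\]
The process $V(T)-V(T-\cdot)$ has the same law as $V$, so
$\pk{A^c}\le2\pk{D_T>\delta}$. As $\kappa(T-t,T)=\kappa(t,T)$, on $A$ we have
\[
Y(t)\ge-\delta,\qquad Y(T-t)\ge Y(T)-\delta,\qquad t\in[0,T/2].
\]
The event on the right-hand side of \eqref{eq:tilt} is therefore contained in $A^c$.
By continuity, rational $t$ suffice in the definition of $A$, so (c) gives
$\pk{A^c,\ |\xi|\le r}\le\pk{A^c}\pk{|\xi|\le r}$. Integrating against $e^{-r}dr$
over $(0,\infty)$, we obtain
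\[
\E*{e^{-|\xi|};\,A^c}\le\pk{A^c}\,\E*{e^{-|\xi|}},
\]
and \eqref{eq:key} follows.

Now integrate the inequality in \eqref{eq:key} against $e^{-\delta}d\delta$ over
$(0,\infty)$. This yields
\[
0\le\E*{e^J-e^I}\le2\,\E*{1-e^{-D_T}}\,\E*{e^J},
\]
which is \eqref{eq:boundG}. Finally, let $C+\delta<0$. If $W(T)>C+\delta$ and
$I\le C$, then $J>C+\delta$, so that $e^{J-C}>1$ and $J-I>\delta$. Consequently
\[
\pk{W(T)>C+\delta}-p(T,C)\le e^{-C}\,\E*{e^J;\,J-I>\delta},
\]
and \eqref{eq:key} gives \eqref{eq:boundp}. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}:}
Since $\kappa(1,T)\le\sigma(1)\sigma(T)$, condition \eqref{eq:A2} implies
$\sigma(T)\to\infty$. We show that $D_T\to0$ almost surely.

The variables $U_n=\max_{u\in[0,1]}|V(n+u)-V(n)|$ are identically distributed. By
(b), the normal tail bound and the Borel--Cantelli lemma, almost surely for all large
integers $n$
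\[
U_n\le\sqrt{(2/a)\ln n},\qquad |V(n)|\le(1+\epsilon/2)\,\sigma(n)\sqrt{2\ln n}.
\]
Take $n=\lfloor t\rfloor$ and use $\sigma(n)\le\sigma(t)+\max_{u\in[0,1]}\sigma(u)$
to get
\[
\sqrt2|V(t)|\le\bigl(2(1+\epsilon/2)\sigma(t)+O(1)\bigr)\sqrt{\ln t},\qquad t\to\infty .
\]
As $\sigma(t)\to\infty$, condition \eqref{eq:A1} shows that almost surely there is a
finite $L\ge M$, not depending on $T$, such that $\sqrt2|V(t)|\le\kappa(t,T)$ whenever
$L\le t\le T/2$. Hence, by Lemma~\ref{lem:linear},
\[
0\le D_T\le\max_{t\in[0,L]}\bigl(f(t)-t\,\kappa(1,T)\bigr),\qquad
f(t)=\sqrt2|V(t)|+\rho(t).
\]
The function $f$ is continuous, $f(0)=0$ and $\kappa(1,T)\to\infty$, so the right-hand
side tends to zero.

The first assertion now follows from \eqref{eq:boundG} by bounded convergence. For the
second, the relation $\Psi(u)\sim e^{-u^2/2}/(u\sqrt{2\pi})$ gives for each fixed $x$
\[
\pk{W(T)>x}=\Psi\Bigl(\sqrt{\gamma(T)}+\frac{x}{2\sqrt{\gamma(T)}}\Bigr)
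\sim e^{-x/2}\,\Psi\bigl(\sqrt{\gamma(T)}\bigr).
\]
Thus \eqref{eq:boundp} implies that
$\liminf_{T\to\infty}p(T,C)/\pk{W(T)>C}\ge e^{-\delta/2}$ for every
$\delta\in(0,-C)$. The ratio never exceeds one, and letting $\delta\downarrow0$
finishes the proof. \hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor:rate}:}
Let $b=(1-2^{1-2H})T^{2H-1}$. By \eqref{eq:chord} and self-similarity
\[
\E*{1-e^{-D_T}}\le\E*{\sup_{t\ge0}\bigl(\sqrt2|B_H(t)|-bt\bigr)}
=b^{-H/(1-H)}\,\E*{\sup_{t\ge0}\bigl(\sqrt2|B_H(t)|-t\bigr)}.
\]
In view of \eqref{eq:boundG}, it remains to see that the last expectation is finite.
Let $S=\sqrt2\max_{t\in[0,1]}|B_H(t)|$ and $q>1/(1-H)$. Splitting $[1,\infty)$ into
dyadic intervals and using $(x-y)_+\le x^qy^{1-q}$ for $x\ge0$, $y>0$, we bound it by
\[
\E{S}+\sum_{j\ge0}\E*{\bigl(2^{(j+1)H}S-2^j\bigr)_+}
\le\E{S}+2^{qH}\,\E{S^q}\sum_{j\ge0}2^{j(1-q(1-H))},
\]
which is finite by (b). \hfill$\Box$

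\end{document}
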